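# Spoke subfactors at arbitrary index: quadruple points and higher valence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izumi, Jones, Morrison and Snyder showed that, at any index, 3311 is the only principal graph in a certain family of graphs beginning with a quadruple point. We determine every principal graph which is a spoke graph with four arms. We also show that, with finitely many exceptions in total, the spoke principal graphs of all valences with index above 4 lie in seven explicit families. In particular, their supertransitivity is bounded by an absolute constant. Both results use a new obstruction, coming from the Drinfel'd center, which applies whenever the principal graph is a finite tree.

## 1. Introduction

Subfactor planar algebras are now classified up to index $5\frac14$ [IJMS12, IMPPS15, AMP23]. One step in that classification needs no bound on the index. By [IJMS12, Theorem 1.4], if both principal graphs begin with a quadruple point at odd depth at least 3, followed by two univalent vertices and one bivalent vertex, then the principal graph is 3311. This paper removes the hypothesis that two vertices are univalent, and then treats branch points of every valence.

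All our subfactors are irreducible. A *spoke graph*, or *$r$-spoke*, is a finite tree consisting of $r\ge3$ paths (the *arms*) joined at a central vertex. It is named by the numbers of edges in its arms, with exponents for repetition, so that $3311=3^211$.

**Theorem 1.1.** *The 4-spokes which are principal graphs of subfactors of index greater than 4 are exactly*
$$2221,\quad 3311,\quad 2222,\quad 3331,\quad 3333,\quad 4442 .$$

Nothing is assumed here about the dual principal graph.

Recall that a graph is *stable* at depth $k$ if it neither branches nor merges, and has no multiple edges, between depths $k$ and $k+1$. Above index 4, a principal graph pair which is stable at some depth past its first branch point is finite and stable at all greater depths [Pop95, BP14]. So Theorem 1.1 has the following consequence, which contains [IJMS12, Theorem 1.4].

**Corollary 1.2.** *Suppose a subfactor has index greater than 4, and both principal graphs begin with a simply laced quadruple point at depth $n$ and are stable at depth $n+1$. Then its principal graph is one of the six graphs above.*

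Theorem 1.1 was known up to index $5\frac14$ [AMP23], and we use that result. Beyond that index the closest earlier work is the following.

- Schou [Sch90] found the infinite families of 4-spokes $\Gamma$ for which $(\Gamma,\Gamma)$ has a biunitary connection.
- Calegari and Guo [CG18], extending [CMS11], proved that for each *fixed* $r$ only finitely many $r$-spokes have cyclotomic index greater than 4. They listed these for $r=3$.

Our second theorem is uniform in $r$.

**Theorem 1.3.** *With finitely many exceptions, every spoke graph which is the principal graph of a subfactor of index greater than 4 has one of the forms*
$$1^a,\quad 2^a,\quad 2^a1,\quad 3^a,\quad 3^a1,\quad 3^a11,\quad 4^a2 .$$
*In particular, the supertransitivity of these subfactors is bounded independently of the valence and the index.*

Each family contains a principal graph of index above 4. The extended Haagerup graph 733 is an exception. We expect it to be the only one, and this holds in valence 3 by [CG18] and the classification below index 5, and in valence 4 by Theorem 1.1. We have not proved it in higher valence, where we give no explicit bound on the exceptions.

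To state the new obstruction, let $\Gamma$ be the principal graph of a finite depth subfactor of index $\delta^2$. Put
$$\beta=\delta^2-2,\qquad K=\mathbb Q(\beta),\qquad G=\mathrm{Gal}(K/\mathbb Q),\qquad g=|G|.$$
The field $K$ is abelian [ENO05]. By an *eigenvalue* we mean one of $\Gamma\Gamma^t-2$, acting on the even vertices. Its *weight* $w_\lambda$ is the diagonal entry of its spectral projection at the trivial bimodule, which we call the root. Write $\bar\lambda$ for the average of the Galois conjugates of $\lambda$.

**Theorem 1.4.** *The weights lie in $K$, and $\sum_\lambda\sigma(w_\lambda)\lambda^k\in\mathbb Z$ for all $\sigma\in G$ and $k\ge0$. If $\Gamma$ is a simply laced tree, then*
$$\sum_\lambda\sigma(w_\lambda)\,\lambda=0\qquad\text{for all }\sigma\neq1,$$
*and consequently $J(\Gamma):=-g\sum_\lambda w_\lambda\bar\lambda$ equals 1.*

We prove this in §2, by combining Ostrik's description of the induced unit object [Ost15] with a dimension count suggested by the annular theory of [Jon01]. That the weights lie in $K$ is essentially [Ost15, Corollary 2.15]. The Galois action on the center was used for a different purpose in [GM17]. In §3 we compute the eigenvalues and weights of spoke graphs. Theorems 1.1 and 1.3 are proved in §4 and §5.

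## 2. The Drinfel'd center

Let $X$ be the generating bimodule, and let $\mathcal C_0,\mathcal C_1$ be the even parts, with $X\bar X\in\mathcal C_0$. Let $R$ be the complexified fusion ring of $\mathcal C_0$, and let $\mathrm{tr}$ be the faithful trace given by the coefficient of 1. The matrix $\Gamma\Gamma^t-2$ is right multiplication by $y=X\bar X-2$, and $w_\lambda$ is the trace of a spectral projection of $y$.

**Lemma 2.1.** *Every eigenvalue has positive weight. If $-2$ is not an eigenvalue, then the adjacency matrix of $\Gamma$ is invertible.*

*Proof.* The first claim is faithfulness. The elements $X\bar X$ and $\bar XX$ have the same moments, so if the first is invertible then so is the second. Then $zX=0$ or $z\bar X=0$ implies $z=0$. □

We have $\mathrm{tr}=\sum_E\chi_E/f_E$, where $E$ runs over the irreducible representations of $R$, with characters $\chi_E$ and formal codegrees $f_E$. Let $D=\dim\mathcal C_0$, and let $S$ be the unnormalized $S$-matrix of the center. By [Ost15, Theorem 2.13], there are distinct simple objects $Z_E$ of the center such that:

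- each object $Y$ of the center acts on $E$ by the scalar $S_{Y,Z_E}/\dim Z_E$, and this determines $Z_E$;
- $\dim Z_E=D/f_E$;
- the object induced from the unit is $I=\bigoplus_E(\dim E)Z_E$.

*Proof of Theorem 1.4.* The dimensions of the even vertices lie in $K$, since they form the normalized eigenvector for the simple eigenvalue $\beta$. Hence each $f_E$ lies in $K$. So does $w_\lambda=\sum_E n_E(\lambda)/f_E$, where $n_E(\lambda)$ is the multiplicity of $\lambda$ in $E$.

Let $Z$ be the object attached to the one-dimensional representation $\sigma\circ\dim$, whose codegree is $\sigma(D)$. By symmetry of $S$, it acts on $E$ by
$$\frac{\dim Z\cdot\sigma(\dim Z_E)}{\dim Z_E}=\frac{f_E}{\sigma(f_E)}.$$
Therefore
$$\sum_\lambda\sigma(w_\lambda)\lambda^k=\sum_E\frac{\chi_E(y^k)}{\sigma(f_E)}=\mathrm{tr}(Zy^k)\in\mathbb Z.\tag{2.1}$$

Now identify the centers of $\mathcal C_0$ and $\mathcal C_1$ with the center of the multifusion category generated by $X$. An object $Y$ of the center has components $Y_i\in\mathcal C_i$ and a half-braiding $e:Y_0X\to XY_1$. Consider the map
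$$\mathrm{Hom}(Y_0,1)\oplus\mathrm{Hom}(Y_1,1)\to\mathrm{Hom}(Y_0X,X),\qquad(u,v)\mapsto u\otimes1-(1\otimes v)e.$$
Since $X$ generates under duals, products and summands, the kernel is the space of morphisms $Y\to1$ in the center.

Take $Y=I$. Its components are $\bigoplus\bar vv$, summed over the even and over the odd vertices $v$ of $\Gamma$ respectively. So the dimension of the source is the number of vertices, that of the target is the number of edges, and the kernel is one-dimensional. For a tree the map is therefore surjective, and hence it is surjective for every summand of $I$.

If $\sigma\ne1$, then $Z$ is a nontrivial simple summand of $I$, so the map is bijective for $Z$. The object $Z$ is characterized by $S_{Y,Z}/\dim Z=\sigma(\dim Y)$, which does not refer to a choice of even part. Ostrik's theorem, applied to both even parts, gives $\dim\mathrm{Hom}(Z_i,1)=1$ for $i=0,1$. Thus $\mathrm{tr}(ZX\bar X)=2$, and (2.1) vanishes for $k=1$.

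For $\sigma=1$ the same sum is $\mathrm{tr}(y)=-1$. Every automorphism $\sigma$ of $\overline{\mathbb Q}$ satisfies $\sigma(w_\lambda)=w_{\sigma\lambda}$. Averaging over $\sigma$ gives $\sum w_\lambda\bar\lambda=-1/g$. □

*Example.* The Haagerup graph 333 has eigenvalues $0$ and $-2$, each of weight $\frac13$, and $\frac12(1\pm\sqrt{13})$. So $J=-2(\frac16-\frac23)=1$.

## 3. The spectrum of a spoke graph

Let $T(m_1,\dots,m_r)$ be the graph whose $i$th arm has $m_i-1$ edges. We call the $m_i$ its *parameters*. From now on $\Gamma=T(m_1,\dots,m_r)$ is a principal graph with $\delta>2$, rooted at the end of the first arm. Put $N=m_1$, so that the supertransitivity is $N-1$.

We write $\lambda\in[-2,2)$ as $\zeta+\zeta^{-1}$, where $\zeta=e^{2i\theta}$ and $0<\theta\le\pi/2$. The corresponding eigenvalues of the adjacency matrix are $\pm2\cos\theta$. Starting from the end of an arm, an eigenvector takes values proportional to $[1],[2],\dots$, where $[k]=\sin k\theta/\sin\theta$. We use the same polynomials at $[2]=\delta$ for dimensions.

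Call $\lambda$ a *pole* if $\zeta^{m_i}=1$ for some $i$. The pole is *primary* if $\zeta^N=1$, and *secondary* otherwise. An eigenvalue which is not a pole is *free*. At a primary pole put
$$\alpha_N(\lambda)=\frac{2-\lambda}{N}\ \ (\text{halved if }\lambda=-2),\qquad s(\lambda)=\sum_{i:\ \zeta^{m_i}=1}\frac N{m_i}.$$
The numbers $\alpha_N(\lambda)$ sum to 1. Finally, put
$$F(\theta)=\sum_i\cot m_i\theta-(r-2)\cot\theta .$$
The interlacing in part (c) of the next lemma is standard; see [MRS99].

**Lemma 3.1.**

(a) *We have $m_i\le N$, and $\gcd(m_i,m_j)$ divides $N$ for $i\ne j$.*

(b) *A primary pole has weight $(1-1/s)\alpha_N$. A secondary pole is not an eigenvalue.*

(c) *The free eigenvalues are $\beta$, one between each two consecutive poles, and $-2$ if it is not a pole. Those other than $\beta$ are the zeros of $F$, and have weight*
$$w_\lambda=\frac{4\sin^2\theta}{\sin^2N\theta\,\big(\sum_i m_i\csc^2m_i\theta-(r-2)\csc^2\theta\big)}\qquad(\text{halved if }\lambda=-2).\tag{3.1}$$

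*Proof.* The end of arm $i$ has dimension $[N]/[m_i]\ge1$, so $m_i\le N$.

At a pole, every eigenvector vanishes at the center. For each arm with $\zeta^{m_i}=1$, let $u_i$ be the sine wave on that arm with value 1 next to the center. Then $\|u_i\|^2=m_i/(2\sin^2\theta)$, and the eigenvectors are the $\sum c_iu_i$ with $\sum c_i=0$. Projecting the root onto this space gives the weight at a primary pole. At a secondary pole these vectors vanish at the root, so by Lemma 2.1 the space is zero. Thus a secondary pole belongs to only one arm. This proves (a) and (b).

Away from the poles, the eigenvalue equation is $h=0$, where
$$h=[2]-\sum_i\frac{[m_i-1]}{[m_i]}=F(\theta)\sin\theta.$$
As a function of $[2]$, $h$ is odd and increases between its poles. Its derivative at a zero is the squared norm of the eigenvector with value 1 at the center. That vector has value $1/[N]$ at the root, which gives (c). □

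Call a free eigenvalue *accidental* if it is not conjugate to $\beta$. All its conjugates then lie in $[-2,2)$, so by Kronecker's theorem $\zeta$ is a root of unity. Let $\Omega$ be the set of all $\zeta$ for which $\zeta+\zeta^{-1}$ is accidental.

**Lemma 3.2.** *A root of unity of order $d\ge2$ lies in $\Omega$ if and only if the least residues $k_i$ of the $m_i$ modulo $d$ are all nonzero and $T(k_1,\dots,k_r)$ is an ADE diagram with Coxeter number $d$. In that case all but at most three of the $m_i$ are $1$ modulo $d$.*

*Proof.* By Galois conjugation we may take $\theta=\pi/d$. Replacing $m_i$ by $k_i$ does not change $F(\pi/d)$. For the reduced graph, $F(\pi/d)=0$ says that there is a positive eigenvector with eigenvalue $2\cos(\pi/d)$. □

Put $m_i'=\gcd(m_i,N)$, and let $n_j$ be the number of $i$ with $m_i'=j$. Traces and norms are taken from $K$ to $\mathbb Q$.

**Lemma 3.3.** *If $N\ge3$, then*
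$$2g=N+\sum_i(m_i-m_i')-|\Omega|,\qquad \mathrm{Tr}\,\beta=r-2-n_1-\sum_\Omega\zeta,$$
$$\mathrm{Tr}(\beta^2-2)=r(r-2)-n_1-2n_2-\sum_\Omega\zeta^2,$$
$$\mathcal N:=|\mathrm{Norm}(\beta-2)|=N\Big(r-2-\sum_i\frac1{m_i}\Big)\prod_i\frac{m_i}{m_i'}\Big/\prod_\Omega(1-\zeta).$$

*Proof.* Let $P$ be the minimal polynomial of $\beta$. Writing $F$ in terms of $t=e^{2i\theta}$ and clearing denominators, Lemma 3.1 gives
$$t^gP(t+t^{-1})\prod_\Omega(1-\zeta t)=\Big(1-\frac{(r-2)t}{1-t}+\sum_i\frac{t^{m_i}}{1-t^{m_i}}\Big)(1-t^N)\prod_i\frac{1-t^{m_i}}{1-t^{m_i'}}.$$
Compare the degrees, the coefficients of $t$ and $t^2$ in the logarithms, and the values at $t=1$. □

These lemmas make $J$ easy to compute. With $\sum'$ running over the poles and accidental eigenvalues,
$$J=-g\sum{}'w_\lambda\bar\lambda-\Big(1-\sum{}'w_\lambda\Big)\mathrm{Tr}\,\beta.\tag{3.2}$$
We need one more test. Let $K_d=\mathbb Q(\cos(2\pi/d))$.

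**Lemma 3.4** (Norm test). *If $d\ge3$ divides two of the parameters, then $K\supset K_d$. Whenever $K\supset K_d$, the prime-to-$d$ part of the norm of a nonzero algebraic integer of $K$ is $\pm1$ modulo $d$.*

*Proof.* The weight of $2\cos(2\pi/d)$ lies in $K$ and is a nonzero rational multiple of $2-2\cos(2\pi/d)$. Every ideal of $K_d$ prime to $d$ has norm $\pm1$ modulo $d$. □

## 4. Quadruple points

To use Schou's list of connections we must first control the dual graph $\Gamma'$.

**Lemma 4.1.** *Suppose every $m_i\ge3$, and at most one of $m_2,\dots,m_r$ equals 4. Then $\Gamma'\cong\Gamma$.*

*Proof.* Let $f^{(j)}$ denote the Jones-Wenzl objects, and put $\rho=f^{(2)}$. Suppose a vertex $u$ of either graph has depth $N+m-2$ and dimension $[N]/[m]$. Then $uf^{(m-1)}$ contains the vertex at depth $N-1$, and equals it by dimensions. By Frobenius reciprocity $uf^{(j)}$ is then simple for all $j<m$. So $u$ is the end of an arm with parameter $m$.

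Let $E$ be the end of an arm of $\Gamma$ other than the first, with parameter $m$. We find such a vertex $u$ in $\Gamma'$. If $E$ is odd, take $u=\bar E$.

If $E$ is even, then $\bar E$ also ends an arm with parameter $m$, so $f^{(j)}E$ is simple for $j<m$. We claim that $\rho E=E\rho$. For $m=3$ both sides are the central vertex. For $m\ge4$, comparing depths and dimensions gives $\rho E=\pi(E)\rho$, where $\pi$ permutes the ends at this depth. If $m=4$ there is only one such end. If $m\ge5$, then
$$f^{(4)}E=\pi^2(E)\rho^2-\pi(E)\rho-E,$$
and $\pi^2(E)\rho^2$ is supported on one arm together with the center. Positivity forces $\pi(E)=E$, proving the claim.

Now $v=\bar XE$ is a vertex of $\Gamma'$. It has two neighbors, because $\dim\mathrm{End}(vX)=\dim\mathrm{Hom}(X\bar XE,EX\bar X)=2$. If $m=3$, one neighbor has depth $N-1$, and the other then has dimension $\dim E$. If $m\ge4$, then $vX\bar X=2v+f^{(3)}E$, so one neighbor is univalent and again has dimension $\dim E$. In both cases this neighbor is the required $u$.

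Distinct arms of $\Gamma$ give distinct arms of $\Gamma'$. Counting dimensions at the center shows that $\Gamma'$ has nothing else. □

*Proof of Theorem 1.1.* By [IJMS12, IMPPS15, AMP23], the six graphs are exactly the 4-spoke principal graphs with index in $(4,5\frac14]$. So suppose $\beta>13/4$.

Write $\beta=t+t^{-1}$ with $t>1$. The eigenvalue equation is
$$\sum_i\frac1{t^{m_i}-1}=\frac{3-t}{t-1},$$
so $t<3$ and $\beta<10/3$. If some parameter is 2, or if one is 3 and another is at most 4, then the left side exceeds the right at $t=2.9$. This gives $\beta<2.9+2.9^{-1}<13/4$, so these cases are excluded. So are $T(4,4,4,4)$ and $T(5,5,5,3)$, which have index $3+\sqrt5$.

Schou's theorem [Sch90, p. 41], as stated in [IMPPS15, §3], says that if $(\Gamma,\Gamma)$ has a biunitary connection, then the parameters are one of
$$(m,m,N,N),\qquad (m,m+2,m+2,m+2),\qquad(2,3,3,6),$$
$$(m,m+1,m+1,m+k)\ \ (1\le k\le3),\qquad(m,m+1,m+2,m+k)\ \ (2\le k\le4).$$
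Together with Lemmas 3.1(a) and 4.1, this leaves the five families treated below.

We also use [CG18, Proposition 4.3]. It says that a real cyclotomic integer whose square has normalized trace less than $14/5$ is either a sum of at most two roots of unity, or has its largest conjugate in absolute value on a list of nineteen numbers. None of these lies in $[3.23,3.35]$. Hence
$$2g\le\tfrac52\,\mathrm{Tr}(\beta^2-2).\tag{4.1}$$
In each case $\Omega$ is found from Lemma 3.2, noting that at least one parameter must be 1 modulo $d$.

*Case A: $T(N,N,m,m)$ with $m\mid N$, $m\ge4$, $N\ge5$.* An element of $\Omega$ satisfies either $\zeta^{m-1}=1$ and $\zeta^N=-1$, or $\zeta^{N-1}=1$ and $\zeta^m=-1$. The second alternative forces $\zeta=-1$ and is then an instance of the first. So, with $j=|\Omega|$, either $j=0$, or $\Omega=\{\zeta:\zeta^j=-1\}$ with $2j\mid m-1$ and $j\mid N/m$. We have $2g=N-j$, and $\mathcal N=2(N-1-N/m)$, halved if $j>0$.

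Suppose $m$ is even, so that $j=0$. The poles carry the measure $\frac12\alpha_N+\frac m{2(N+m)}\alpha_m$. Since $\sum\alpha_k(\lambda)\bar\lambda=-2/\varphi(k)$, we get
$$J=\frac N{2\varphi(N)}+\frac N{N+m}\Big(\frac m{2\varphi(m)}-1\Big).$$
Thus $J=1$ forces $N$ to be a power of 2. The odd part of $\mathcal N$ is then $N-1-N/m$ if $m<N$, and $N/2-1$ if $m=N$. It lies strictly between 1 and $N-1$, contradicting the norm test.

Suppose $m$ is odd. If $m=N$, then $\mathcal N=N-2$ fails the norm test. Otherwise, (4.1) gives $N\le20,\ 18,\ 27$ for $j=0,1,2$ respectively, and $j(2j+1)\le N\le20+j$ for $j\ge3$. Seven graphs remain, and each fails the norm test with $d=N$:

| $(N,m)$ | (10,5) | (14,7) | (15,5) | (18,9) | (20,5) | (21,7) | (26,13) |
|---|---|---|---|---|---|---|---|
| $\mathcal N$ | 7 | 22 | 11 | 15 | 30 | 17 | 23 |

*Case B: $T(N,N,N,N-1)$ with $N\ge5$.* Here $\Omega$ consists of the primitive sixth roots of unity if $N\equiv2\pmod6$, and is empty otherwise. In either case $\mathcal N=2N^2-6N+3$, which fails the norm test if $3\nmid N$. If $3\mid N$, then $g=N-1$ and
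$$J=\frac{4(N-1)}{3\varphi(N)}-\frac13>1.$$

*Case C: $T(N,N,N,N-2)$ with $N\ge6$.* Here $\Omega=\{\zeta\ne1:\zeta^{N-1}=1\}$. By (3.1), an accidental eigenvalue $\lambda\neq-2$ has weight $(2-\lambda)/(4N-4)$. So $K$ contains $K_{N-1}$ as well as $K_N$.

For $N$ even, $\mathcal N=N-3$ fails the norm test with $d=N-1$. For $N$ odd, $\mathcal N=2(N-3)$, and we test with $d=N$. If $3\mid N$, the prime-to-$N$ part of $\mathcal N$ is even and less than $N-1$, so the test fails. If $3\nmid N$, we need $6\equiv\pm1\pmod N$, so $N=7$. Lemma 3.3 then gives the minimal polynomial $x^3-2x^2-5x+2$ for $\beta$. Its norm $-2$ fails the test with $d=7$.

*Case D: $T(N,m+2,m+1,m)$ with $m\ge4$ and $N=m+2,\ m+3,\ m+4$.* Let $d=12,18,30$ respectively. Then $\Omega$ consists of the primitive $d$th roots of unity if $m\equiv1\pmod d$, and is empty otherwise. In all cases $n_1+2n_2\ge2$ and $\sum_\Omega\zeta^2\ge0$, so (4.1) gives $2g\le15$.

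Since $m_i'\le N-m_i$ when $m_i<N$, we also have $2g\ge3m-|\Omega|$. Thus $m\le5$. Lemmas 3.1(a) and 3.3 now leave only $T(6,6,5,4)$, with $g=6$ and $\mathrm{Tr}\,\beta=1$. Its poles $1,-1,-2$ have weights $\frac1{12},\frac14,\frac5{21}$, so $J=\frac{24}7$.

*Case E: $T(N,m,4,4)$ with $4\mid N$ and $4\le m<N$.* If $3\mid N+m$ and $3\nmid N$, there is one accidental eigenvalue, namely $-1$, with weight $3/(N+m+6)$. Otherwise there are none. Inequality (4.1) reads
$$N+m-\gcd(N,m)-|\Omega|\le\tfrac52\big(8-n_1-2n_2+\tfrac12|\Omega|\big).$$
It has fifteen solutions, for which (3.2) gives the following values.

| $(N,m)$ | $g$ | $\mathrm{Tr}\,\beta$ | $J$ | $(N,m)$ | $g$ | $\mathrm{Tr}\,\beta$ | $J$ |
|---|---|---|---|---|---|---|---|
| (8,4) | 3 | 3 | 4/7 | (12,9) | 9 | 2 | 19/7 |
| (8,5) | 6 | 1 | 9/5 | (16,4) | 8 | 2 | 4/13 |
| (8,6) | 6 | 2 | 128/95 | (16,5) | 9 | 2 | 5/3 |
| (8,7) | 6 | 2 | 82/35 | (16,8) | 7 | 3 | 17/22 |
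| (12,4) | 6 | 2 | 2/5 | (20,4) | 9 | 3 | 9/20 |
| (12,5) | 8 | 1 | 11/7 | (20,5) | 10 | 2 | 87/55 |
| (12,6) | 6 | 2 | 278/189 | (20,10) | 9 | 3 | 375/286 |
| (12,8) | 8 | 2 | 16/17 | | | | |

In no case is $J=1$. □

## 5. Arbitrary valence

We first show that the valence must be very large compared with the arm lengths. Theorem 1.4 then determines the conjugates of $\beta$ accurately enough to identify the graph. All implied constants are absolute. Note that $r\le\delta^2\le r^2/(r-1)$, so $\beta=r+O(1)$.

**Lemma 5.1.** *We have $g=O(\log r)$ and $N=O(g^6)$.*

*Proof.* Write $\beta=t+t^{-1}$ with $t>1$. By Lemma 3.1, $t$ has logarithmic Weil height $(\log t)/2g$. By [AZ00], a nonzero algebraic number of degree at most 2 over an abelian number field is a root of unity or has height at least an absolute positive constant. This gives the first bound.

On $[-2,2]$ we have $[j]^2+[j+1]^2\ge\frac12$. Summing along the first arm shows that every eigenvalue other than $\beta$ has weight $O(1/N)$. Now consider the identity $\sum w_\lambda\lambda=-1$. The term for $\beta$ is positive, and the other conjugates of $\beta$ contribute $O(g/N)$.

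Every remaining eigenvalue comes from a root of unity, of order $d$ say. The weights are constant on orbits of $\mathrm{Gal}(\overline{\mathbb Q}/K)$, which acts through a subgroup of index at most $g$ in $(\mathbb Z/d)^\times$. Gauss sums modulo $d$ have absolute value at most $\sqrt d$, so the average of $\lambda$ over an orbit has absolute value at most $2g\sqrt d/\varphi(d)$. This is at most $\frac12$ unless $d=O(g^3)$, which accounts for only $O(g^6)$ eigenvalues. Hence $1\le\frac12+O(g^6/N)$. □

Suppose Theorem 1.3 fails, and take an infinite sequence of distinct counterexamples. Lemma 3.1(a) shows that $N\ge4$. By Lemma 5.1, $r\to\infty$ and $N=O(\log^6r)$.

We write $L$ for any positive quantity bounded by a fixed power of $N$, and $\varepsilon$ for any quantity of size at most $L/r$. Thus $L\varepsilon\to0$. There are at most $N^2$ eigenvalues, and distinct poles are at least $1/L$ from each other and from 2. All statements below hold far enough along the sequence. Let $a$ be the number of parameters equal to $N$.

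**Lemma 5.2.** *We have $a\ge r/L$ and $K\supset K_N$. Let $G_1=\mathrm{Gal}(K/K_N)$. For $\sigma\ne1$,*
$$\beta\,w_{\sigma\beta}=\begin{cases}1+\varepsilon&\text{if }\sigma\in G_1,\\ \varepsilon&\text{otherwise.}\end{cases}$$

*Proof.* The terms of $\sum\sigma(w_\lambda)(\lambda+2)\le2$ are nonnegative, so every conjugate of $\beta$ has weight at most $2/\delta^2$. An element of $\Omega$ has order less than $N$, by Lemma 3.2. Its eigenvector, normalized to be 1 at the root, has absolute value at least $1/N$ at all $r$ ends. So every free eigenvalue has weight $\varepsilon$.

The total weight of the free eigenvalues is $\sum\alpha_N/s$, which is at least $\alpha_N(2\cos\frac{2\pi}N)/a$. Hence $a\ge r/L$, and $K\supset K_N$ by Lemma 3.4. Since $s\ge a$, the primary poles have weights $\alpha_N+\varepsilon$.

If $\sigma$ acts on $K_N$ through $\zeta\mapsto\zeta^u$, then for $k=1,2$ we obtain
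$$\sum_\lambda\sigma(w_\lambda)\lambda^k=\beta^kw_{\sigma\beta}+\frac1{2N}\sum_{\zeta^N=1}(2-\zeta^u-\zeta^{-u})(\zeta+\zeta^{-1})^k+\varepsilon.\tag{5.1}$$
The middle term on the right is an integer. For $k=1$ it is $-1$ if $u\equiv\pm1\pmod N$, and 0 otherwise. Now apply Theorem 1.4. □

For $\sigma\ne1$, call $\sigma\beta$ *heavy* if $\sigma\in G_1$, and *light* otherwise.

**Lemma 5.3.** *The light eigenvalues lie within $\varepsilon$ of distinct secondary poles. Hence at least $\lfloor N/2\rfloor-1$ eigenvalues in $(-2,2)$ are heavy or accidental.*

*Proof.* A light eigenvalue has weight at most $L/r^2$, and has $\theta>\pi/N$. In (3.1), the arms with $m_i\mid N$ contribute at most $Lr$ to $1/w_\lambda$. The other parameters are distinct, so there are fewer than $N$ of them. One of them therefore has $|\sin N\theta/\sin m_i\theta|\ge r/L$. This puts $\theta$ within $\varepsilon$ of a secondary pole of arm $i$.

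Two light eigenvalues near the same pole would lie on opposite sides of it, so their values of $\cot m_i\theta$ would differ by at least $r/L$. But $F-\cot m_i\theta$ has derivative at most $Lr$ there, so it changes by at most $L$. They cannot both be zeros of $F$.

The last claim follows from Lemma 3.1(c), since there are $\lfloor N/2\rfloor$ primary poles. □

Let $\ell$ be the greatest common divisor of the numbers $m-1$, where $m$ runs over the parameters occurring at least four times. Then $\ell\mid N-1$, and $\zeta^\ell=1$ for all $\zeta\in\Omega$ by Lemma 3.2. Let $G_2\subset G_1$ be the subgroup fixing $K\cap K_\ell$. It has index at most $[K_\ell:\mathbb Q]$, and it fixes the weights of all poles and accidental eigenvalues.

**Lemma 5.4.** *If $\sigma,\tau\ne1$ lie in the same coset of $G_2$, then $\sigma\beta-\tau\beta\in\mathbb Z+\varepsilon$. If $1\ne\sigma\in G_2$, then $\sigma\beta+\beta\in\mathbb Z+\varepsilon$.*

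*Proof.* Put $M(\sigma)=\sum\sigma(w_\lambda)\lambda(\lambda-\beta)$. By Theorem 1.4, $M(\sigma)\in\mathbb Z$ for $\sigma\ne1$, and $M(1)\in\beta+\mathbb Z$.

The contribution of the poles and accidental eigenvalues depends only on $\sigma G_2$, and $\beta$ contributes nothing. For $\tau\ne1$, the eigenvalue $\tau\beta$ contributes $-\tau\beta+\varepsilon$ if $\sigma\tau\in G_1\setminus\{1\}$, and $\varepsilon$ otherwise. Here we use Lemma 5.2 and $w_\beta=1/D=O(r^{-2})$.

Thus there is a number $c$, depending only on $\sigma G_2$, such that $M(\sigma)=c+\sigma^{-1}\beta+\varepsilon$ for $\sigma\ne1$, and $M(1)=c+\varepsilon$. Both claims follow. □

*Proof of Theorem 1.3.* Passing to a subsequence, we are in one of three cases.

*Case 1: $N\ge7$ and $\ell<N-1$.* Some proper divisor $m$ of $N$ occurs at least four times. Both $m$ and $N/m$ are 1 modulo $\ell$, so $N\ge(\ell+1)^2$. Also $N\ge8$. Lemma 5.3 gives
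$$|G_1|\ge\lfloor N/2\rfloor-\lfloor(\ell-1)/2\rfloor.$$
If $\ell\ge3$, then $|G_2|\ge(N-\ell)/(\ell-1)>5$. If $\ell\le2$, then $|G_2|=|G_1|\ge\lfloor N/2\rfloor\ge4$.

Since $K_N\ne\mathbb Q$, some coset of $G_2$ lies outside $G_1$. By Lemmas 5.3 and 5.4 there are $|G_2|$ distinct secondary poles whose differences are within $\varepsilon$ of integers. At most four such poles fit in $[-2,2-1/L]$, so $N$ is 8 or 9.

Only finitely many poles are now possible, so the four poles are exactly $p,p+1,p+2,p+3$ for some $p$. Every conjugate of the algebraic integer $p+2$ lies in $[0,1)$, so $p=-2$. But $-2$ is primary if $N=8$, and $-1$ is primary if $N=9$. This is a contradiction.

*Case 2: $N\ge6$ and $\ell=N-1$.* Here $r-a\le3N$. On $[-2,2]$ we have $[1]^2+\dots+[5]^2\ge\frac74+\frac12$. Summing over the $a$ longest arms shows that every free eigenvalue other than $\beta$ has weight at most $8/(9a)$. So none is heavy, and $K=K_N$.

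By Lemma 5.3, all $\lfloor N/2\rfloor-1$ numbers $\zeta+\zeta^{-1}$ with $\zeta^{N-1}=1$ and $\zeta\ne\pm1$ are accidental. By (3.1) their weights are
$$\frac{(2-\lambda)(1+\varepsilon)}{a(N-1)}.$$
These weights are distinct and lie in $K$, so $K_{N-1}\subset K=K_N$. Since $K_{N-1}\cap K_N=\mathbb Q$, this forces $N=7$.

The parameters less than 7 are pairwise coprime, and by Lemma 3.2 they form $A_5$ or $D_4$. So $\Gamma=T(7,\dots,7,5)$. Along a subsequence, a light eigenvalue $\sigma\beta$ has $\theta\to\theta_0\in\{\pi/5,2\pi/5\}$. The equation $F=0$ gives $\sin^27\theta\,\csc^25\theta\sim a^2$. By (3.1),
$$\beta^2w_{\sigma\beta}\to\tfrac45\sin^2\theta_0\notin\mathbb Z.$$
This contradicts (5.1) with $k=2$, whose left side is an integer.

*Case 3: $N=4$, or $N=5$, or $N=6$ and $\ell=1$.* We may assume that $N$ and the parameters not dividing $N$ are fixed, and that the proportion of parameters equal to $m$ tends to $c_m$. By Lemma 5.2, $c_N>0$. Then $F/r$ converges to
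$$F_\infty=\sum_{m\mid N}c_m(\cot m\theta-\cot\theta),$$
which has one simple zero between each two consecutive primary poles. By the argument principle, no free eigenvalue tends to a primary pole. In $(-2,2)$, one tends to each zero of $F_\infty$ and one to each secondary pole, giving two where these coincide.

Suppose $N=5$. Then $F_\infty$ vanishes at $\lambda=0$, so by Lemma 5.3 some free eigenvalue tending to 0 is not light. It is not heavy either, because its weight is at most $(1+o(1))/(2a)$ and $a\sim r$. So it is accidental, and equals 0. Lemma 3.2 with $d=4$ and Lemma 3.1(a) give $\Gamma=T(5,\dots,5,3)=4^a2$.

Suppose $N=6$. There are no accidental eigenvalues and $G_2=G$, so the limits of the free eigenvalues other than $\beta$ differ by integers. This excludes the parameter 5, whose poles differ by $\sqrt5$. If the parameter 4 occurs, one limit is 0. If not, then $g=3$, and the second part of Lemma 5.4 together with $\mathrm{Tr}\,\beta\in\mathbb Z$ shows that a limit is an integer. In either case all the limits are integers. But $F_\infty$ has a zero in $(-2,-1)$, a contradiction.

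Suppose $N=4$ and the parameter 3 occurs. Again there are no accidental eigenvalues and $G_2=G$. There are two heavy eigenvalues, tending to $-1$ and to the zero $-c_4$ of $F_\infty$. By Lemma 5.4, $c_4=1$. Their total weight is $(2+o(1))/r$, whereas the total weight of the free eigenvalues is at most $1/a=(1+o(1))/r$. This is a contradiction.

The remaining possibility is $\Gamma=3^a1^b$, which has one free eigenvalue besides $\beta$, lying in $(-2,0)$. If it is accidental, then it equals $-1$, and Lemma 3.2 gives $b=1$. Otherwise $g=2$, and (3.2) gives
$$J=1+\frac{b(2-b)}{a(a+2b)},$$
so $b$ is 0 or 2.

Every case gives a contradiction or a member of one of the seven families, so the sequence of counterexamples does not exist. □

## References

[AMP23] N. Afzaly, S. Morrison, D. Penneys, *The classification of subfactors with index at most $5\frac14$*, Mem. Amer. Math. Soc. 284 (2023).

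[AZ00] F. Amoroso, U. Zannier, *A relative Dobrowolski lower bound over abelian extensions*, Ann. Scuola Norm. Sup. Pisa (4) 29 (2000), 711–727.

[BP14] S. Bigelow, D. Penneys, *Principal graph stability and the jellyfish algorithm*, Math. Ann. 358 (2014).

[CG18] F. Calegari, Z. Guo, *Abelian spiders*, arXiv:1502.00035; Trans. Amer. Math. Soc. 370 (2018).

[CMS11] F. Calegari, S. Morrison, N. Snyder, *Cyclotomic integers, fusion categories, and subfactors*, Comm. Math. Phys. 303 (2011).

[ENO05] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).

[GM17] T. Gannon, S. Morrison, *Modular data for the extended Haagerup subfactor*, Comm. Math. Phys. 356 (2017).

[IJMS12] M. Izumi, V. F. R. Jones, S. Morrison, N. Snyder, *Subfactors of index less than 5, part 3: quadruple points*, Comm. Math. Phys. 316 (2012).

[IMPPS15] M. Izumi, S. Morrison, D. Penneys, E. Peters, N. Snyder, *Subfactors of index exactly 5*, Bull. London Math. Soc. 47 (2015).

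[Jon01] V. F. R. Jones, *The annular structure of subfactors*, Monogr. Enseign. Math. 38 (2001).

[MRS99] J. McKee, P. Rowlinson, C. Smyth, *Salem numbers and Pisot numbers from stars*, in Number Theory in Progress, de Gruyter (1999).

[Ost15] V. Ostrik, *Pivotal fusion categories of rank 3*, Mosc. Math. J. 15 (2015); arXiv:1309.4822.

[Pop95] S. Popa, *An axiomatization of the lattice of higher relative commutants of a subfactor*, Invent. Math. 120 (1995).

[Sch90] J. Schou, *Commuting squares and index for subfactors*, Ph.D. thesis (1990); arXiv:1304.5907.
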